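\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\HX}{\mathcal{H}_X}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Loschmidt echo for local perturbations:\\ self-retracing orbits and the anomalous approach to the escape-rate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Loschmidt echo of a chaotic billiard whose wall is deformed along a short segment. The accepted decay law treats the visits of a trajectory to this segment as independent. For Sinai billiards of finite horizon we derive that law from the Schr\"odinger equation, with an explicit error bound, up to times logarithmic in the wave number. We then show, for a piston in a cavity with circular scatterers, that the law gives the wrong size for the oscillations of the decay rate at strong perturbations. These oscillations come from orbits that meet the piston almost perpendicularly and therefore retrace themselves. We obtain their amplitude for a piston of fixed width, and a universal closed form for narrow pistons. At late times the accepted amplitude is multiplied by $x^{\gamma/2\lambda}$, where $x$ is the perturbation strength, $\gamma$ the escape rate and $\lambda$ the Lyapunov exponent.
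\end{abstract}

\section{Introduction}

A small change in the walls of a chaotic billiard eventually alters almost every classical trajectory. The quantum counterpart of this sensitivity, introduced by Peres \cite{peres}, is the decay of the Loschmidt echo (LE), the squared modulus of the overlap
\begin{equation}
\langle\phi|e^{i\tilde Ht/\hbar}e^{-iHt/\hbar}|\phi\rangle
\label{overlap}
\end{equation}
between the evolutions of a state $\phi$ under an unperturbed and a perturbed Hamiltonian. For perturbations that affect all trajectories, the Fermi-golden-rule (FGR) and Lyapunov regimes of this decay are well documented \cite{jalabert,review,review26}.

Local perturbations behave differently. Goussev and Richter \cite{gr} found that a strong deformation of a short piece of wall gives the decay $e^{-2\gamma t}$, where $\gamma$ is the rate at which a classical particle meets that piece. Goussev, Waltner, Richter and Jalabert \cite{gwrj} extended this to all strengths. Their central result, for the non-diagonal part of the LE (the squared modulus of the averaged overlap), is
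\begin{equation}
M^{\rm nd}(t)\approx e^{-\kappa\gamma t},\qquad \kappa(x)=2\left(1-\operatorname{Re}\langle e^{ixu}\rangle\right).
\label{old}
\end{equation}
Here $xu$ is the phase acquired in one visit, and $x=2kh$ for wave number $k$ and wall displacement $h$. For a piston, $\kappa$ is a Struve function,
\begin{equation}
\kappa(x)=\pi\mathbf H_1(x)=2-\sqrt{2\pi/x}\,\cos(x-\pi/4)+O(x^{-3/2}),
\label{oldpiston}
\end{equation}
so that the escape-rate value $2$ is approached through slowly damped oscillations.

Such oscillations were then found in quantum maps \cite{ares} and measured in a microwave billiard by K\"ober \emph{et al.} \cite{koeber}, who also extended the single-visit average to deep pistons. The algebraic decay caused by a point scatterer \cite{hoehmann} is covered by the random-matrix formula of Gorin and L\'opez V\'azquez \cite{gorin}, which involves no classical time scale. On the classical side, Poisson limit laws for visits to a shrinking piece of boundary have been proved by P\`ene and Saussol \cite{pene} and by Bunimovich and Su \cite{su}. Equation (\ref{old}) itself rests on two uncontrolled steps: the diagonal approximation and the independence of visits.

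In this work we dispense with both. We first prove (\ref{old}) with an error of order $w(|\ln w|+|\ln x|)$, where $w$ is the width of the deformation. Our main result goes beyond (\ref{old}). The oscillation in (\ref{oldpiston}) comes from angles of incidence of order $x^{-1/2}$. After such a reflection the particle follows its own past for a time $(\ln x)/2\lambda$. Independence therefore fails for exactly those orbits that produce the oscillation. We show that, for $t>(\ln x)/\lambda$, the oscillating term of the decay rate is
\begin{equation}
-\sqrt{2\pi}\;x^{-\frac12\left(1-\gamma/\lambda\right)}\cos(x-\pi/4).
\label{new}
\end{equation}
The precise statement, Theorem~\ref{main} together with (\ref{lograte}), concerns the Fourier component at this frequency, in the limit $w\to0$ with $(\gamma/\lambda)\ln x$ fixed. It covers earlier times as well. The ratio of (\ref{new}) to the accepted term can be arbitrarily large.

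That two stretches of an orbit lying on top of each other escape together is familiar from loop corrections in open systems \cite{heusler,waltner}. To our knowledge its effect on the oscillations (\ref{oldpiston}) has not been noticed. It appears here within the diagonal approximation.

Section~\ref{sec:theory} develops the theory and discusses the decay regimes. Section~\ref{sec:exp} comments on experiments, and Section~\ref{sec:concl} concludes. The technical estimates are proved in four appendices.

\section{Semiclassical approach}
\label{sec:theory}

\subsection{Model and wave-packet evolution}

Our billiard is a rectangle from which obstacles have been removed, leaving an area $\mathcal A$. We assume that unfolding it by reflection in the sides gives a periodic array of disjoint smooth convex obstacles of positive curvature, in which free paths are bounded. A \emph{collision} is a reflection at an obstacle, and a \emph{flight} is the straight unfolded path between two collisions. The speed is $1$, and $\lambda$ is the Lyapunov exponent of the flow.

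Fix a closed piece of straight wall, away from obstacles and corners, that no flight meets twice. Within it let $\B$ be a segment of width $w\le1/2$ with fixed midpoint $p$ and coordinate $\xi\in[0,w]$. The perturbation moves $\B$ inwards by $hf(\xi/w)$, where $f\in C^3[0,1]$ is not identically zero. The piston is $f=1$; for it, the strength $\chi$ of \cite{gwrj} equals $\sqrt{2/3}\,x$. The constants $C,c>0$ below may change from line to line, but do not depend on $k,h,w,t$.

A \emph{hit} is an encounter of an unperturbed trajectory with $\B$. It is described by $\xi$ and by the angle $\theta$ between the outgoing velocity and the normal. We put
\begin{equation}
u=f(\xi/w)\cos\theta,\qquad F_t=\sum_{\text{hits in }(0,t]}u .
\end{equation}
Let $\E$ denote the equilibrium average, with uniform position and direction. In equilibrium, the rate of hits and their distribution are exactly
\begin{equation}
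\gamma=\frac{w}{\pi\mathcal A},\qquad
\langle\,\cdot\,\rangle=\int_0^w\frac{d\xi}{w}\int_{-\pi/2}^{\pi/2}\frac{\cos\theta\,d\theta}{2}\,(\cdot).
\label{flux}
\end{equation}
A trajectory started on $\B$ with the distribution (\ref{flux}) will be called \emph{launched}.

The wave function obeys $i\partial_t\psi=-\Delta\psi/2k$ with Dirichlet conditions. Initial data are restricted to the billiard in question, and solutions are extended by zero. Let $\bar O$ be the overlap (\ref{overlap}) for the packet
\begin{equation}
\phi(\vr)=\sqrt{k/\pi}\,\exp\left[ik\vv_0\cdot(\vr-\vr_0)-k|\vr-\vr_0|^2/2\right],
\label{packet}
\end{equation}
averaged over $(\vr_0,\vv_0)$ with $\E$. Following \cite{gwrj}, we set $M^{\rm nd}=|\bar O|^2$.

This is also the full LE of a random wave. Indeed, let $\Psi$ be a complex Gaussian state with covariance $Q=\E|\phi\rangle\langle\phi|$. Its overlap (\ref{overlap}) has mean $\bar O$ and its squared norm has mean $1$. Both have variance at most $\operatorname{Tr}Q^2=O(1/k)$. The LE of $\Psi/\|\Psi\|$ is thus $M^{\rm nd}+O(k^{-1/2})$ in probability.

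In Appendix~\ref{app:beam} we follow the packet through its reflections and obtain a controlled version of the dephasing representation \cite{vanicek}.

\begin{proposition}\label{quantum}
There is $c>0$ such that, for large $k$ and
\begin{equation}
w\ge k^{-c},\qquad 0<x\le k^{c},\qquad 0\le t\le c\ln k,
\label{range}
\end{equation}
one has $|\bar O-O(t,x)|\le k^{-c}$, where $O(t,x)=\E\,e^{ixF_t}$.
\end{proposition}

We therefore study $M(t,x)=|O(t,x)|^2$, which differs from $M^{\rm nd}$ by at most $2k^{-c}$ in the range (\ref{range}).

\subsection{Averages over trajectory ensembles}

The rate at which an ensemble of trajectories relaxes is governed by its \emph{complexity} $Z\ge2$, essentially the mean inverse length of the wave fronts of which it consists. One may take $Z=C$ for equilibrium and $Z=C/b$ for a parallel beam of width $b$. Appendix~\ref{app:hits} gives the definition and proves the following.

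\begin{lemma}\label{match}
There is $\Lambda>1$ such that:

(a) A launched trajectory makes on average at most $Cmw$ further hits before its $m$-th collision.

(b) If $m\ge C\ln Z$, an ensemble of complexity $Z$ can be coupled to equilibrium so that the following holds with probability at least $1-C\Lambda^{-m}$. After the $m$-th collision the hits of the two trajectories correspond one to one, their times differ by at most $Cm$, and $\sum|\Delta u|\le C\Lambda^{-m}$.
\end{lemma}

Let $P(t)$ be the equilibrium probability of no hit during a time $t$.

\begin{theorem}\label{poisson}
For all $t\ge0$ and $x>0$,
\begin{align}
\left|O(t,x)-e^{-\gamma t(1-\langle e^{ixu}\rangle)}\right|&\le Cw\left(|\ln w|+|\ln x|\right),\label{Obound}\\
\left|P(t)-e^{-\gamma t}\right|&\le Cw|\ln w| .\label{Pbound}
\end{align}
Hence, in the range (\ref{range}), the error of (\ref{old}) is at most $Cw(|\ln w|+|\ln x|)+2k^{-c}$.
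\end{theorem}

\begin{proof}
Put $g=e^{ixu}-1$. The identity $\prod_j(1+g_j)=1+\sum_jg_j\prod_{l>j}(1+g_l)$ and stationarity give
\begin{equation}
O(t,x)=1+\gamma\int_0^t\langle g\,e^{ixF_{t'}}\rangle\,dt' ,
\label{exact}
\end{equation}
where $g$ refers to the launch and $F_{t'}$ to the later hits.

Let $\hat x=\min(1,x)$, so that $|g|\le C\hat x$, and let $\epsilon=w\min(x,1/x)$. Divide $\B$ into $\lceil1/\epsilon\rceil$ equal parts, and condition on the part and on $\theta$. Apart from the angles with $\cos\theta<\epsilon$, which have probability $O(\epsilon^2)$, this gives beams of width at least $cw\epsilon^2$. Couple each beam to equilibrium by Lemma~\ref{match}(b), with $m=\lceil C|\ln\epsilon|\rceil$ and $\Lambda^{-m}\le\epsilon$. Write $\tilde F_t$ for the sum along the equilibrium partner.

When the coupling succeeds, a hit counted in only one of $F_t$ and $\tilde F_t$ either precedes the $m$-th collision, or corresponds to a hit of the partner within $Cm$ of time $t$. By Lemma~\ref{match}(a) and stationarity, the mean number of such hits is at most $Cmw$. Each changes the phase factor by at most $C\hat x$. Therefore
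\[
\langle|e^{ixF_t}-e^{ix\tilde F_t}|\rangle\le C(\hat xmw+x\epsilon+\epsilon)\le C\hat xmw .
\]
On each beam $g$ varies by at most $Cx\epsilon=C\hat x^2w$, while $e^{ix\tilde F_t}$ has mean $O(t,x)$. It follows that
\[
\left|\langle ge^{ixF_t}\rangle-\langle g\rangle O(t,x)\right|\le C\hat x^2mw .
\]
Solving (\ref{exact}) with this remainder bounds the left side of (\ref{Obound}) by $C\hat x^2mw/\kappa(x)$.

Now $\kappa\ge c\hat x^2$. Indeed, $\kappa\sim\langle u^2\rangle x^2$ at small $x$. Moreover the law of $u$ is absolutely continuous on $\{f\neq0\}$, so $\kappa$ is positive for $x>0$ and has a positive limit at infinity. This proves (\ref{Obound}). Replacing every factor $e^{ixu}$ by $0$, and taking $\epsilon=w$, proves (\ref{Pbound}).
\end{proof}

We note a consequence for later use. For an ensemble of complexity $Z$, with $m=\lceil C\ln(Z/w)\rceil$ and $Cm\le t_1\le t_2$,
\begin{equation}
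\Prob\left(\text{no hit in }[t_1,t_2]\right)=e^{-\gamma(t_2-t_1)}+O(mw).
\label{fresh}
\end{equation}
This follows from (\ref{Pbound}), since successfully coupled trajectories can disagree about this event only if the partner has a hit within $Cm$ of $t_1$ or $t_2$.

\subsection{Oscillations of the echo at strong perturbations}
\label{sec:osc}

At large $x$ the oscillation (\ref{oldpiston}) is smaller than the error in Theorem~\ref{poisson}, and a finer analysis is needed. In this subsection and the next we take the piston. We also take the obstacles to be discs of a common radius $R$, separated in the unfolded plane by gaps of at least $R$. We call such a billiard a \emph{Lorentz cavity}.\footnote{For an example, place half-discs at spacing $20R$ along the sides of a unit square. Scatter further discs by a Poisson process of intensity $R^{-2}$, and delete those that violate the gap condition. Each stretch of length $100R$ is blocked with probability bounded below, and distant stretches in the square are independent. For small $R$, a union bound over a net of segments shows that free paths are $O(R|\ln R|)$ with high probability.}

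We measure the oscillation of a function $\Phi(x)$ at strengths of order $X$ by its Fourier component
\begin{equation}
\HX[\Phi]=\frac1X\int_X^{2X}\sqrt{\frac{2x}{\pi}}\;e^{-i(x-\pi/4)}\,\Phi(x)\,dx .
\end{equation}
If $\Phi=\text{const}+A\sqrt{2\pi/x}\cos(x-\pi/4)+o(x^{-1/2})$, then $\HX[\Phi]\to A$. The prediction of (\ref{old}) and (\ref{oldpiston}) is thus
\begin{equation}
\HX[e^{-\kappa\gamma t}]\to\gamma t\,e^{-2\gamma t}.
\label{oldH}
\end{equation}
For a pure phase factor we have
\begin{equation}
\HX[e^{ixF}]=\sqrt X\,G\big(X(1-F)\big),\qquad G(v)=e^{i\pi/4}\int_1^2\sqrt{2z/\pi}\;e^{-ivz}dz .
\label{G}
\end{equation}
Integration by parts and the Fresnel integral give
\begin{equation}
|G(v)|\le\frac{C}{1+|v|},\qquad\frac12\int_{-\infty}^\infty G(y^2/2)\,dy=1 .
\label{Gprop}
\end{equation}

Let $\nu$ be the equilibrium law of $F_t$ restricted to trajectories with at least one hit, so that $O-P=\int e^{ixF}d\nu$. Let $\nu_2$ be the part of $\nu$ due to two or more hits. Appendix~\ref{app:multi} proves the following.

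\begin{lemma}\label{multi}
In a Lorentz cavity, with $N=C(1+t)^3$:

(a) On $[0,3/2]$ the measure $\nu_2$ has a density bounded by $N$.

(b) For $0<\beta<1/50$, the measure $\nu$ is the sum of a positive measure with density at most $N/\beta$ and a positive measure of mass at most $N\beta$.
\end{lemma}

Part (b) with $\beta=X^{-1/3}$ and Plancherel's theorem give, for large $X$,
\begin{equation}
\frac1X\int_X^{2X}|O-P|^2dx\le\frac{4\pi N}{\beta X}+2N^2\beta^2\le CN^2X^{-2/3}.
\label{ms}
\end{equation}
Now write $M=P^2+P(O-P)+P(O-P)^*+|O-P|^2$. Since $F_t\ge0$, (\ref{G}) and (\ref{Gprop}) show that the first and third terms contribute $O(X^{-1/2})$ to $\HX[M]$. By (\ref{ms}), the fourth contributes $O(N^2X^{-1/6})$. In the second term, $\nu_2$ contributes $O(NX^{-1/2}\ln X)$, by part (a) and (\ref{Gprop}). Only trajectories with exactly one hit remain.

Let $T(\xi,\theta)$ be the time after which the trajectory leaving $\B$ at $(\xi,\theta)$ first returns to it. By time reversal, the past of a hit $(\xi,\theta)$ is the future of $(\xi,-\theta)$. The single-hit part of $O$ is therefore exactly
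\begin{equation}
\gamma\int_0^tdt'\int\frac{\cos\theta\,d\theta}{2}\,e^{ix\cos\theta}\,q(\theta;t',t-t'),
\end{equation}
where $q(\theta;t',t'')$ is the fraction of $\xi$ with $T(\xi,-\theta)>t'$ and $T(\xi,\theta)>t''$.

We apply (\ref{G}) and substitute $\theta=y/\sqrt X$. The resulting kernel is bounded by $C/(1+y^2)$ and tends to $G(y^2/2)/2$. Hence
\begin{equation}
\HX[M]=P(t)\,\gamma\int_0^tdt'\int dy\;\tfrac12G(y^2/2)\;q\big(y/\sqrt X;t',t-t'\big)+o(1)
\label{reduction}
\end{equation}
as $X\to\infty$, uniformly for bounded $\gamma t$ and $t\le X^{1/40}$.

\subsection{Contribution of self-retracing orbits}

Independent visits would give $q=e^{-\gamma t}$ in (\ref{reduction}), and hence (\ref{oldH}). At $\theta=0$, however, the two return times are equal. For $\theta$ of order $X^{-1/2}$ the two trajectories separate only after the time
\begin{equation}
t_X=\frac{\ln X}{2\lambda}.
\end{equation}

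We call $p$ \emph{non-returning} if the ray leaving $p$ along the normal never comes back to $p$. This excludes only countably many points: on each smooth branch of the normal beam, the point of return moves faster than the starting point, so the two coincide at most once. Appendix~\ref{app:retrace} establishes the joint law of the two return times.

\begin{lemma}\label{retrace}
Let $p$ be non-returning, and let $w\to0$ with $\gamma t_X\to\tau_*\in(0,\infty)$. For any $\sigma_1,\sigma_2>0$, the average of $q(y/\sqrt X;\sigma_1/\gamma,\sigma_2/\gamma)$ over any fixed bounded interval of $y$ tends to
\begin{equation}
\exp\left[-\sigma_1-\sigma_2+\min(\sigma_1,\sigma_2,\tau_*)\right].
\label{joint}
\end{equation}
\end{lemma}

This leads to our central result.

\begin{theorem}\label{main}
Consider a piston in a Lorentz cavity.

(a) Fix $w$ and $t$, and let $S(t)$ be the fraction of $\xi$ with $T(\xi,0)>t$. Then
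\begin{equation}
\lim_{X\to\infty}\HX[M]=2\gamma P(t)\int_{t/2}^tS(t')\,dt' .
\label{finite}
\end{equation}

(b) Let $p$ be non-returning. Let $w\to0$ with $\gamma t\to\tau$ and $\gamma t_X\to\tau_*$, where $\tau,\tau_*\in(0,\infty)$. Then $\HX[M]\to A(\tau,\tau_*)\,e^{-2\tau}$, with
\begin{equation}
A(\tau,\tau_*)=
\begin{cases}
2\,(e^{\tau/2}-1), & \tau\le2\tau_*,\\[2pt]
2\,(e^{\tau_*}-1)+(\tau-2\tau_*)\,e^{\tau_*}, & \tau\ge2\tau_* .
\end{cases}
\label{A}
\end{equation}

Both statements hold for the quantum echo $M^{\rm nd}$ along any sequence with $2X\le k^c$ and $t\le c\ln k$, where $c$ is the constant of Proposition~\ref{quantum}.
\end{theorem}

\begin{proof}
(a) Over bounded times, paths in a Sinai billiard depend continuously on their initial data, even across tangencies. By (\ref{small}) below, almost no normal ray meets an end of $\B$. Hence $T(\xi,\theta)\to T(\xi,0)$ as $\theta\to0$ for almost every $\xi$, and $q\to S(\max(t',t-t'))$ for almost every $t'$. Equations (\ref{reduction}) and (\ref{Gprop}) give (\ref{finite}).

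(b) Here $t=O(\ln X)$, so (\ref{reduction}) applies. Its kernel is integrable and $0\le q\le1$, so we may approximate the kernel by step functions. The limit (\ref{joint}) is locally uniform in $\sigma_1,\sigma_2$ by monotonicity. With (\ref{Gprop}) and (\ref{Pbound}) we obtain
\[
\HX[M]\to e^{-2\tau}\int_0^\tau e^{\min(\sigma,\,\tau-\sigma,\,\tau_*)}\,d\sigma ,
\]
and the integral equals (\ref{A}).

Finally, by Proposition~\ref{quantum}, replacing $M$ by $M^{\rm nd}$ changes $\HX$ by at most $C\sqrt X\,k^{-c}\le Ck^{-c/2}$.
\end{proof}

\subsection{Regimes of the decay rate}

For a fixed strength and a narrow deformation, Theorem~\ref{poisson} confirms (\ref{old}), including the FGR rate $\kappa\simeq\langle u^2\rangle x^2$ at small $x$.

The non-monotonic cross-over is not special to the piston. Suppose that $|f|$ attains its maximum $u_0$ at a point where $f'=0$, as it does for any smooth bump. Then \emph{$\kappa$ has infinite total variation}, and being bounded it is monotonic on no half-line. To see this, suppose that $\kappa'(x)=2\langle|u|\sin(x|u|)\rangle$ were integrable. By Fourier inversion, $|u|$ would have a continuous density on $(0,\infty)$, vanishing beyond $u_0$. The probability of $|u|>u_0-\epsilon$ would then be $o(\epsilon)$. But this event contains a square of side $c\sqrt\epsilon$ in the variables $(\xi/w,\theta)$, a contradiction.

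At strong perturbations Theorem~\ref{main} takes over. The accepted result (\ref{oldH}) corresponds to $A=\tau$, which (\ref{A}) reproduces only as $\tau_*\to0$. For every $\tau_*>0$ one has $A>\tau$.

To express this in terms of the decay rate, put $Y=M/P^2-1$. In the limit of Theorem~\ref{main}(b), (\ref{ms}) shows that $Y^2$ has mean $o(X^{-1/2})$ on $[X,2X]$. The strengths with $|Y|>1/2$ thus form a vanishing fraction, and for them we replace $\ln M$ by $\ln P^2$. With this convention $|\ln M-\ln P^2-Y|\le CY^2$ for all $x$, so that
\begin{equation}
\HX[\ln M]\to A(\tau,\tau_*),\qquad\frac{\partial A}{\partial\tau}=e^{\min(\tau/2,\,\tau_*)} .
\label{lograte}
\end{equation}
Consider the rate $[\ln M(t_1)-\ln M(t_2)]/\gamma(t_2-t_1)$ measured between any two scaled times beyond $2\tau_*$. By (\ref{lograte}), its oscillation is that of (\ref{oldpiston}) multiplied by $e^{\tau_*}=\lim X^{\gamma/2\lambda}$. This is (\ref{new}).

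The combination $1-\gamma/\lambda$ in (\ref{new}) is the Kantz--Grassberger expression \cite{kantz} for the partial dimension of the repeller obtained by opening $\B$. The Lyapunov exponent, which in \cite{gwrj} appears only in the diagonal part of the LE, thus enters the non-diagonal part as well.

\section{Prospects for experimental observation}
\label{sec:exp}

The microwave data of \cite{koeber} extend to $x\approx30$, where $h$ is already comparable to $w$. They lie outside our asymptotic range and do not test Theorem~\ref{main}. A test requires $h\ll w$, an angle $x^{-1/2}$ small compared with the ratio of $w$ to the free path, and a relative momentum spread below $1/x$.

The time dependence should be easier to observe than the exponent. For $t<2t_X$ the relative modulation of the echo grows as $2(e^{\gamma t/2}-1)$ instead of $\gamma t$. At $\gamma t=4$ these differ by a factor $1.6$, with no adjustable parameter. Since the mechanism is retracing, we expect, but have not proved, that breaking time-reversal symmetry removes the enhancement.

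\section{Conclusions}
\label{sec:concl}

We have derived the decay law of \cite{gwrj} for Sinai billiards with a controlled error, and we have found a regime in which its oscillating term must be replaced. For a strongly displaced piston the amplitude of the oscillations is (\ref{finite}) at fixed width. For narrow pistons it is given by (\ref{A}), which depends on the cavity only through $\gamma$ and $\lambda$.

The results have the following limits. The quantum statements hold up to a small multiple of $\ln k$. They concern $M^{\rm nd}$ and random waves, and say nothing about the diagonal term for a single narrow packet. Theorem~\ref{main} determines one Fourier component in $x$, while the rest is bounded only in mean square, by (\ref{ms}). The exponent in (\ref{new}) is established for $\gamma/\lambda\to0$ with $(\gamma/\lambda)\ln x$ fixed but arbitrary; at fixed $\gamma/\lambda$ it may have higher-order corrections. The restriction to well-separated discs is used only in Lemma~\ref{multi}.

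\appendix

\section{Reflection of Gaussian wave packets}
\label{app:beam}

We prove Proposition~\ref{quantum} with Gaussian beams \cite{ralston}, keeping track of the time dependence. For smooth Hamiltonians a related analysis is given in \cite{combescure}. Fix a small $\eta>0$ and take $c\ll\eta$. We write $\varepsilon=k^{-1/2}$, and $a\prec b$ if $|a|\le k^{C\eta}b$ with $C$ independent of $\eta$.

\emph{Good trajectories.} Let $\mathbf q(t)$ be the unperturbed trajectory and $\vv$ its velocity. Let $J=J_1+iJ_2$ be the transverse Jacobi field with $J(0)=1$ and $\dot J(0)=i$. It is linear between reflections. At a wall of curvature $\mathcal K\ge0$, met at the angle $\theta$, the derivative $\dot J$ jumps by $2\mathcal KJ/\cos\theta$. Thus $J_1\ge1$ is non-decreasing, and $0\le J_2\le tJ_1$ because the derivative of $J_2/J_1$ is $J_1^{-2}$.

Call a trajectory good if
\begin{itemize}
\item it starts and ends at least $k^{-\eta}$ from the walls;
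\item it misses corners, ends of $\B$, and any obstacle that it passes without reflection, by at least $k^{-\eta}$;
\item it has $\cos\theta\ge k^{-\eta}$ at every reflection;
\item $J_1(t)\le k^\eta$.
\end{itemize}
By stationarity, the first three conditions fail with probability at most $C(1+t)k^{-\eta}$. For the last, note that equilibrium is a mixture of parallel beams of width at least $c$. A beam undergoes at most $C(1+t)$ collisions, and at each one a smooth piece of its front splits into at most $C$ pieces of bounded length. Since $J_1$ is the stretching factor of the front, $\E J_1(t)\le e^{C(1+t)}$. For $t\le c\ln k$, bad trajectories therefore have probability at most $Ck^{-\eta/2}$.

\emph{Free propagation.} Between reflections, an exact solution of the free equation is
\[
\psi=\sqrt{\frac{k}{\pi(1+it)J}}\;\exp\left\{ik\left[\frac t2+\vv\cdot(\vr-\mathbf q)+\frac{b_\parallel r_\parallel^2+b_\perp r_\perp^2}{2}\right]\right\}.
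\]
Here $r_\parallel,r_\perp$ are the components of $\vr-\mathbf q$ along and across $\vv$, $b_\parallel=i/(1+it)$ and $b_\perp=\dot J/J$. At $t=0$ this is (\ref{packet}). At every reflection we multiply by $-1$. In the perturbed billiard we also multiply by $e^{-ixu}$ at every hit.

Since $\operatorname{Im}b_\perp=|J|^{-2}$, on a good trajectory both coefficients satisfy $b\prec1$ and $1/\operatorname{Im}b\prec1$. We may therefore cut the packet off smoothly at a radius $\prec\varepsilon$, with an error smaller than any power of $k$. It then touches the wall only during disjoint time windows of length $\prec\varepsilon$ around the reflections. The number of windows is $\prec1$.

\emph{One reflection.} Place the origin of space and time at the reflection. Write the wall as $y=Y(s)$ in tangential and inward normal coordinates. For the unperturbed wall $Y=-\mathcal Ks^2/2+O(s^3)$, and on the displaced segment $Y=hf((\xi+s)/w)$. During the window we use the sum $\psi_-+\psi_+$ of the incoming and outgoing packets, with $\vv_\pm=(\sin\theta,\pm\cos\theta)$.

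On the wall, the linear terms of the two phases differ by $2kY(s)\cos\theta$. For the unperturbed wall, the jump $2\mathcal K/\cos\theta$ of $b_\perp$ cancels this to second order in $(s,t)$. The remainder is $k$ times a cubic term. For the displaced wall, the factor $e^{-ixu}$ cancels $2kY(0)\cos\theta$, and $kY,kY',kY''\prec1$ by (\ref{range}). In both cases, before the cut-offs, $\psi_-=-\psi_+e^{D}$ on the wall, where
\[
\partial^\alpha D\prec\varepsilon^{1-|\alpha|}\qquad(|\alpha|\le2,\quad s,t\prec\varepsilon).
\]

Let $e_+=\exp[ik(\vv_+\cdot\vr-t/2)]$, and write the boundary value of $\psi_-+\psi_+$ as $e_+a(s,t)$. The packets have height at most $1/\varepsilon$, so $\partial^\alpha a\prec\varepsilon^{-|\alpha|}$. We restore the Dirichlet condition by subtracting $e_+a\,\zeta$, where $\zeta$ is a smooth cut-off in $(y-Y(s))/\varepsilon$ equal to $1$ on the wall. This term vanishes at both ends of the window. Its residual is
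\[
\left(i\partial_t+\frac{\Delta}{2k}\right)(e_+a\zeta)=e_+\left[i(\partial_t+\vv_+\cdot\nabla)+\frac\Delta{2k}\right](a\zeta)\prec\varepsilon^{-1}.
\]
The residual is supported on an area $\prec\varepsilon^2$, so its $L^2$ norm is $\prec1$, and it acts for a time $\prec\varepsilon$.

By Duhamel's formula and unitarity, the total error in each billiard is $\prec\varepsilon$. This is below $k^{-1/4}$ for small $\eta$. The two final packets differ only by the factor $e^{-ixF_t}$, so on good trajectories the overlap is $e^{ixF_t}+O(k^{-1/4})$. Averaging proves the proposition.

\section{Statistics of hits}
\label{app:hits}

We work on the torus obtained by unfolding. A collision is described by the arc length $s$ and the reflection angle $\varphi$. Flight $j$ is the one following collision $j$.

We use the theory of dispersing billiards as presented in \cite[Chapters 5 and 7]{cm}; see also \cite{chernov}. A \emph{standard pair} is a short homogeneous unstable curve $W$ in the $(s,\varphi)$ plane with a regular probability density. Such a curve represents a diverging front. The direction $\omega$ of its rays is monotonic, with $|d\omega|$ comparable to the length element $|dW|$. The density lies between $c/|W|$ and $C/|W|$. A \emph{standard family} is a mixture of standard pairs. We say that an ensemble has complexity $Z$ if its first collisions form a standard family in which the mean of $1/|W|$ is at most $Z$. The following facts hold with some $\Lambda>1$.

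\begin{itemize}
\item[(F1)] \emph{Growth lemma.} The $j$-th collisions form a standard family, made of smooth images of pieces of the initial curves, with complexity $Z_j\le C(1+Z\Lambda^{-j})$.
\item[(F2)] \emph{Coupling lemma.} For $m\ge C\ln Z$, two ensembles of complexity $Z$ can be coupled so that, with probability at least $1-C\Lambda^{-m}$, their $j$-th collisions are within $C\Lambda^{-2j}$ of each other for all $j\ge m$.
\item[(F3)] \emph{Invariant manifolds.} The homogeneous stable manifold through the first collision ends within a distance $d$ with probability at most $CZd$. Arcs of homogeneous unstable manifolds, with the conditional measures of $\cos\varphi\,ds\,d\varphi$, are standard pairs.
\end{itemize}

A uniform parallel beam of width $b$ lands on boundedly many unstable curves, with density $\cos\varphi/b$ in $s$. In the $n$-th homogeneity strip $\cos\varphi$ is of order $n^{-2}$, which is summable, so the beam has complexity $C/b$. In the same way, a uniform fan from a point of $\B$ has complexity $C$. So does equilibrium, which is a mixture of beams whose fronts are free chords.

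At a distance $\ell$ from the obstacle, neighbouring rays of $W$ are separated by $\cos\varphi\,|ds|+\ell|d\omega|\ge c\ell|dW|$, and they do not cross. The rays meeting a target of diameter $d$, located at least $c$ away, therefore occupy a length at most $Cd$ of $W$. Only boundedly many copies of the target are within reach. Averaging over $W$ gives
\begin{equation}
\Prob(\text{flight $j$ meets the target})\le Cd\,Z_j\qquad(j\ge1).
\label{small}
\end{equation}
The same argument bounds the probability of missing an obstacle by less than $d$. The bound also holds for the event $\cos\varphi_j<d$, since the curves in the corresponding strips are shorter than $Cd$.

\begin{proof}[Proof of Lemma~\ref{match}]
(a) The launch distribution is bounded by a constant times a mixture of uniform fans. The initial flight contains no further hit. Apply (\ref{small}) with $d=w$ and $Z_j\le C$.

(b) Use (F2). By (\ref{small}), outside an event of probability $C\Lambda^{-m}$, every flight $j\ge m$ of the equilibrium partner stays $\Lambda^{-j}$ away from the ends of $\B$. The other flight is within $C\Lambda^{-2j}$ of it, so both hit $\B$ or both miss it. At a hit $w\cos\theta\ge\Lambda^{-j}$. Hence $|\Delta\xi|\le Cw\Lambda^{-j}$ and $|\Delta u|\le C\Lambda^{-j}$. The first $m$ flights last at most $Cm$, and the later differences in flight time are summable.
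\end{proof}

\section{Trajectories with several hits}
\label{app:multi}

We prove Lemma~\ref{multi}, in units with $R=1$. Follow a parallel beam leaving $\B$ along one smooth branch. Let $\omega_j$ be the direction of flight $j$, let $c_j=\cos\varphi_j$, and let $\ell_j$ be the length of the flight ending at collision $j$. Denote by $\rho_j$ and $\hat\rho_j$ the radii of curvature of the front just before and after that collision. For $j\ge2$ the mirror equation gives
\[
\rho_j=\ell_j+\hat\rho_{j-1}\ge1,\qquad\hat\rho_j=\frac{c_j\rho_j}{c_j+2\rho_j},\qquad
\mu_j:=\left|\frac{d\omega_{j-1}}{d\omega_j}\right|=\frac{c_j}{c_j+2\rho_j}\le\frac13 ,
\]
while $\hat\rho_1=c_1/2$ and $\mu_1=0$.

From $|d\omega_j|=|ds_j|+|d\varphi_j|$ and $c_j|ds_j|=\hat\rho_j|d\omega_j|$ we get $|dc_j|\le|d\omega_j|$ and $|ds_j|\le|d\omega_j|/2$. Hence
\[
|d\ell_j|\le|ds_j|+|ds_{j-1}|\le\tfrac23|d\omega_j| .
\]
Suppose that $|d\hat\rho_{j-1}|\le|d\omega_{j-1}|$, as is true for $j=2$. Then $|d\rho_j|\le|d\omega_j|$, and
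\[
|d\hat\rho_j|\le\tfrac12|dc_j|+\mu_j^2|d\rho_j|\le|d\omega_j| .
\]
By induction these bounds hold for all $j$. Consequently
\[
\left|\frac{d\mu_j}{d\omega_j}\right|\le\frac{2\rho_j+2c_j}{(c_j+2\rho_j)^2}\le\frac1{2\rho_j}\le\frac12 .
\]

Let the last hit occur in flight $j$, at the angle $\theta$, and let primes denote $d/d\omega_j$. The chain rule gives $|\omega_i'|\le3^{i-j}$ and $|\omega_{i-1}''|\le\frac12(\omega_i')^2+\frac13|\omega_i''|$. Summing over $i$,
\[
\sum_{i<j}|\omega_i'|\le\frac12,\qquad\sum_{i<j}|\omega_i''|\le\frac32\cdot\frac12\cdot\frac98=\frac{27}{32}.
\]
Each flight contains at most one hit, whose angle is $\pm\omega_i$ plus a constant. The sum $F$ of the cosines of all hit angles therefore obeys
\[
|F'|\ge|\sin\theta|-\tfrac12,\qquad F''\le-\cos\theta+\tfrac{27}{32}.
\]
In particular,
\begin{equation}
|F'|\ge\tfrac1{50}\quad\text{if }|\sin\theta|\ge0.52,\qquad F''\le-\tfrac1{100}\quad\text{otherwise}.
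\label{alt}
\end{equation}

We now parametrize a trajectory counted in $\nu_2$ by its first hit. For an upper bound we drop the requirements that no hit precede the first or follow the last. This gives a factor $\gamma t$ times a sum, over $1\le j\le C(1+t)$, of launch probabilities. The launch distribution is a mixture of beams of width $w\cos\theta$, so by (F1) its $j$-th family has complexity at most $C/w$.

Cut each curve $W$ of this family at the rays that meet an end of $\B$ in one of the flights up to $j$. There are at most $C(1+t)$ resulting arcs. On each arc that hits $\B$ in flight $j$, the function $F$ is smooth and the density in $\omega_j$ is at most $C/|W|$. By (\ref{alt}), the set $\{|F'|<\beta\}$ has length at most $C\beta$ on such an arc. Its complement consists of at most four intervals on which $F$ is monotonic. The arc thus contributes a mass at most $C\beta/|W|$, plus a density at most $C/(\beta|W|)$.

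Summing over arcs, curves and $j$ produces the factor $\gamma t\,(C/w)(1+t)^2\le N$. The single-hit part of $\nu$ is bounded by $\gamma t$ times the law of $\cos\theta$, which we split at $|\theta|=\beta$. This proves (b).

If there are at least two hits and $F\le3/2$, then $\cos\theta\le3/4$ at the first hit or at the last. By time reversal these two events give the same law of $F$. In the second, $|F'|\ge1/50$ by (\ref{alt}), and the same summation proves (a).

\section{Joint law of the two return times}
\label{app:retrace}

We prove Lemma~\ref{retrace}. Put $\delta=X^{-1/2}$. Then $|\ln\delta|=\lambda t_X$ is of order $1/w$, so any positive power of $\delta$ is smaller than every power of $w$. Let $(\xi,\theta)$ follow the distribution (\ref{flux}) conditioned on $y_1\le\theta/\delta\le y_2$; it is uniform up to a factor $1+O(\delta^2)$. Write $T_\pm=T(\xi,\pm\theta)$. Each of the two ensembles $(\xi,\pm\theta)$ is a mixture of beams of complexity $C/w$. All times below are $O(1/w)$, and \emph{typically} means with probability tending to $1$.

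\emph{Step 1: each $\gamma T_\pm$ is asymptotically exponential with mean $1$.} Fix $j_0$. Since $p$ is non-returning and paths depend continuously on initial data, there is no hit in the first $j_0$ flights when $w$ is small. By (\ref{small}) and (F1), a hit in a flight $j_0<j\le C|\ln w|$ has probability at most $C\Lambda^{-j_0}+Cw|\ln w|$. Later times are covered by (\ref{fresh}). Let $w\to0$ and then $j_0\to\infty$.

\emph{Step 2: typical trajectories stretch at the rate $\lambda$.} Call a flight \emph{clear} if it stays $w^4$ away from the ends of $\B$ and from obstacles other than those it joins, and ends with $\cos\varphi\ge w^4$. By (\ref{small}) and the remarks following it, typically all of the first $C/w$ flights are clear. For the initial flight this is immediate.

The stability matrix $\mathsf D(t)$, acting on $(J,\dot J)$, is a product of the non-negative matrices
\[
\begin{pmatrix}1&\ell\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2\mathcal K/\cos\varphi&1\end{pmatrix}.
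\]
In equilibrium, the multiplicative ergodic theorem gives typically
\begin{equation}
\ln\|\mathsf D(t)\|=\lambda t+o(1/w)\qquad\text{uniformly for }t\le C/w .
\label{lln}
\end{equation}

To transfer this to our beams, use (F2) with $m$ a large multiple of $|\ln w|$. The first $m$ collisions change $\ln\|\mathsf D\|$ by $O(\ln^2w)$ and shift the time by $O(|\ln w|)$. For $j\ge m$, the entries of the $j$-th factors of the two trajectories agree up to a factor $1+O(\Lambda^{-j})$. Since all entries are non-negative, the products agree up to a bounded factor. Thus (\ref{lln}) holds typically for the beams.

\emph{Step 3: retracing.} Fix a small $\epsilon>0$ and let $t_1=(1-\epsilon)t_X$. Take a typical trajectory, and let $n$ be the index of its first collision after time $t_1+1$. Consider all trajectories starting within $C\delta$ of it.

As long as they remain within $\delta^{\epsilon/2}$ of it, clearance forces them to have the same collisions and hits. It also forces the entries of their factors to agree with its own up to $1+O(\delta^{\epsilon/4})$. Their stability matrices then agree with its own entrywise up to a factor $2$. By (\ref{lln}), their separation up to collision $n$ is at most
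\[
w^{-C}\,\delta\,e^{\lambda t_1+o(1/w)}=\delta^{\epsilon+o(1)}\ll\delta^{\epsilon/2}.
\]
By induction on the collisions, all these statements hold up to collision $n$.

In particular this applies to the pair $(\xi,\pm\theta)$. Typically, therefore, $\min(T_+,t_1)$ and $\min(T_-,t_1)$ differ by $O(1)$. With Step 1, for $t''\le t_1$,
\begin{equation}
\Prob(T_->t',\,T_+>t'')=e^{-\gamma\max(t',t'')}+o(1).
\label{before}
\end{equation}
Since $\epsilon$ is arbitrary, this is (\ref{joint}) for $\sigma_2<\tau_*$.

\emph{Step 4: independence after separation.} Let $\sigma_2>\tau_*$. Represent each $(\xi,\theta)$ by its preceding collision, so that its distribution becomes a normalized restriction of $\cos\varphi\,ds\,d\varphi$. Partition this set into the connected arcs $V$ in which it meets the homogeneous unstable manifolds. By (F3), each $V$ with its conditional measure is a standard pair.

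Time reversal turns these manifolds into the stable manifolds of the ensemble $(\xi,-\theta)$. By (F3), they typically extend at least $w^2$ on both sides. Together with clearance, this shows that the arc $V$ through a typical point spans the whole range $y_1\le\theta/\delta\le y_2$. Its length is thus of order $\delta$. We keep only the arcs that contain a typical point; their total probability tends to $1$.

The backward trajectories from such an arc stay within $C\delta$ of each other, and so have the same hits. The forward trajectories have the same hits up to collision $n$, by Step 3. Hence the event
\[
\mathcal E=\{\gamma T_->\sigma_1,\ T_+>t_1\}
\]
is a union of whole arcs, except where $T_\pm$ lies within $O(1)$ of its threshold. By Step 1 that exception has probability $o(1)$.

The tangent vector of $V$ at $\B$ has comparable positive components $(J,\dot J)$. By Step 3 and (\ref{lln}), the image of $V$ at collision $n$ has length $\delta^{\epsilon+o(1)}$, and its density is uniform up to a bounded factor. Each intermediate image is much shorter than the homogeneity strips it meets, so at most one cut is made per collision. The image is therefore a standard family of at most $n+1$ curves, with complexity at most $\delta^{-2\epsilon}$.

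Apply (\ref{fresh}) to this family. Here $mw=O(\epsilon)$. Conditionally on $V$, the probability of no hit between the times $t_1+Cm$ and $\sigma_2/\gamma$ is thus $e^{-(\sigma_2-\tau_*)}+O(\epsilon)$. By Step 1, $T_+$ falls in the omitted interval $[t_1,t_1+Cm]$ with probability $O(\epsilon)$. Using (\ref{before}) for the probability of $\mathcal E$, we find
\[
\Prob(\gamma T_->\sigma_1,\ \gamma T_+>\sigma_2)=e^{-\max(\sigma_1,\tau_*)}\,e^{-(\sigma_2-\tau_*)}+O(\epsilon)+o(1).
\]
Letting $\epsilon\to0$ gives (\ref{joint}). The case $\sigma_2=\tau_*$ follows by monotonicity.

\begin{thebibliography}{99}
\bibitem{peres} Peres A 1984 \emph{Phys. Rev. A} \textbf{30} 1610
\bibitem{jalabert} Jalabert R A and Pastawski H M 2001 \emph{Phys. Rev. Lett.} \textbf{86} 2490
\bibitem{review} Gorin T, Prosen T, Seligman T H and \v Znidari\v c M 2006 \emph{Phys. Rep.} \textbf{435} 33
\bibitem{review26} Garc\'ia-Mata I and Wisniacki D A 2026 Quantum analogues of exponential sensitivity: from Loschmidt echo to Krylov complexity, arXiv:2604.12707
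\bibitem{gr} Goussev A and Richter K 2007 \emph{Phys. Rev. E} \textbf{75} 015201(R)
\bibitem{gwrj} Goussev A, Waltner D, Richter K and Jalabert R A 2008 \emph{New J. Phys.} \textbf{10} 093010, arXiv:0804.0571
\bibitem{ares} Ares N and Wisniacki D A 2009 \emph{Phys. Rev. E} \textbf{80} 046216
\bibitem{koeber} K\"ober B, Kuhl U, St\"ockmann H-J, Goussev A and Richter K 2011 \emph{Phys. Rev. E} \textbf{83} 016214, arXiv:1009.3222
\bibitem{hoehmann} H\"ohmann R, Kuhl U and St\"ockmann H-J 2008 \emph{Phys. Rev. Lett.} \textbf{100} 124101
\bibitem{gorin} Gorin T and L\'opez V\'azquez P C 2012 Scattering approach to fidelity decay in closed systems and parametric level correlations, arXiv:1211.3838
\bibitem{pene} P\`ene F and Saussol B 2018 Spatio-temporal Poisson processes for visits to small sets, arXiv:1803.06865
\bibitem{su} Bunimovich L A and Su Y 2022 Back to boundaries in billiards, arXiv:2203.00785; Maximal large deviations and slow recurrences in weakly chaotic systems, arXiv:2208.03603
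\bibitem{heusler} Heusler S, M\"uller S, Braun P and Haake F 2006 \emph{Phys. Rev. Lett.} \textbf{96} 066804
\bibitem{waltner} Waltner D, Guti\'errez M, Goussev A and Richter K 2008 \emph{Phys. Rev. Lett.} \textbf{101} 174101
\bibitem{vanicek} Van\'i\v cek J 2004 \emph{Phys. Rev. E} \textbf{70} 055201(R)
\bibitem{kantz} Kantz H and Grassberger P 1985 \emph{Physica D} \textbf{17} 75
\bibitem{ralston} Ralston J 1982 Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations} (MAA Stud. Math. 23) p 206
\bibitem{combescure} Combescure M and Robert D 2007 \emph{Ann. Henri Poincar\'e} \textbf{8} 91
\bibitem{cm} Chernov N and Markarian R 2006 \emph{Chaotic Billiards} (Providence, RI: American Mathematical Society)
\bibitem{chernov} Chernov N 2006 Advanced statistical properties of dispersing billiards \emph{J. Stat. Phys.} \textbf{122} 1061
\end{thebibliography}

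\end{document}
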